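\documentclass[a4paper,reqno,oneside,12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\varepsilon}
\newcommand{\wh}{\widehat}

\title{Four variables suffice in dense $K_{s,t}$-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for $4\le s\le t$, every $K_{s,t}$-free subset of $[N]$ of size $\Omega(N^{1-1/s})$ contains a solution in distinct variables to every fixed translation-invariant linear equation in at least four variables. Earlier results needed five variables, which for Sidon sets is best possible. More generally, such sets contain solutions to every nondegenerate invariant system of $m$ equations in $k$ variables with $\lfloor k/2\rfloor(1-1/s)>m$. For even $k$ this is the square-root barrier of the circle method.

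The main ingredient is a restriction estimate below $L^4$. It holds for every set of size at least $N^{2/3+\eta}$ in which no nonzero difference occurs more than a constant times as often as the average. We show that the exponent $2/3$ is sharp, and that the restriction exponent, which tends to $3$ for denser sets, cannot go below $3$ in general abelian groups.
\end{abstract}
\maketitle

\section{Introduction}

Let $2\le s\le t$. A subset $A$ of an abelian group is \emph{$K_{s,t}$-free} if it contains no sumset $B+C$ with $|B|=s$ and $|C|=t$. The notion goes back to Erd\H{o}s and Harzheim~\cite{EH}, and the case $s=t=2$ is that of Sidon sets. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, a $K_{s,t}$-free subset of $[N]$ has $O_{s,t}(N^{1-1/s})$ elements. The norm construction of~\cite{KRS} attains this order when $t>s!$; see also~\cite{CT}. We informally call such a set \emph{dense} if it has $\Omega(N^{1-1/s})$ elements.

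Conlon, Fox, Sudakov and Zhao~\cite{CFSZ} discovered that dense Sidon sets satisfy a version of Roth's theorem: they contain solutions to all translation-invariant equations in five variables. Prendiville~\cite{Pre} gave a Fourier-analytic proof which covers five or more variables and has effective bounds. Jing, Pohoata and Xu~\cite{JPX} extended the theorem to dense $K_{s,t}$-free sets for all $s$ and $t$, again in at least five variables. For related work, see Pascadi~\cite{Pas} and Tung~\cite{Tung}.

The number five has the same origin in \cite{CFSZ,Pre,JPX}. The freeness condition bounds a fourth moment, and one further variable is needed to make the error term small. For Sidon sets nothing better is possible, since a parabola avoids many equations in four variables~\cite{Tung}. This example says nothing about larger $s$. If $|A|\asymp N^{1-1/s}$, square-root cancellation would be enough for the circle method as soon as $k>2s/(s-1)$, where $k$ is the number of variables. But a $K_{s,t}$-free set comes with no exponential sum estimate and no pseudorandom majorant. In this paper we show that freeness by itself takes us past the fourth moment.

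\medskip
\subsection*{Our results}

\begin{theorem}\label{thm:four}
Let $4\le s\le t$ and $k\ge4$, and let $a_1,\dots,a_k$ be nonzero integers with sum zero. Suppose that $A\subseteq[N]$ is $K_{s,t}$-free and has no solution to $a_1x_1+\dots+a_kx_k=0$ in distinct variables. Then
\[
|A|\ll N^{1-1/s}\exp\bigl(-c(\log\log N)^{1/7}\bigr),
\]
where $c>0$ and the implied constant depend only on $s$, $t$ and the $a_i$.
\end{theorem}

For instance, a dense $K_{4,t}$-free set contains four distinct elements, one of which is the average of the other three. The bound has the same shape as the bound of \cite{JPX} for $k\ge5$. The exponent $1/7$ is inherited from the dense case, and we have not tried to improve it.

The gain is larger for systems. We call an $m\times k$ matrix $M$ \emph{invariant} if each of its rows sums to zero, and \emph{nondegenerate} if all its $m\times m$ minors are nonzero.

\begin{theorem}\label{thm:systems}
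Let $4\le s\le t$, and let $M$ be a nondegenerate invariant $m\times k$ integer matrix with
\begin{equation}\label{eq:barrier}
\lfloor k/2\rfloor\,(1-1/s)>m.
\end{equation}
If $A\subseteq[N]$ is $K_{s,t}$-free and has no solution to $Mx=0$ in distinct variables, then $|A|=o(N^{1-1/s})$.
\end{theorem}

When $s\ge\max(4,m+2)$, condition \eqref{eq:barrier} says that $k\ge2m+2$. This is one variable more than in Roth's theorem for systems in sets of positive density~\cite{Roth}, whereas a fourth moment bound combined with H\"older's inequality requires $4m+1$. For even $k$, condition \eqref{eq:barrier} says exactly that the square-root error $|A|^{k/2}$ is of smaller order than the main term $|A|^k/N^m$.

Both theorems rest on the following restriction estimate.

\begin{theorem}\label{thm:restriction}
Let $4\le s\le t$ and $q>3+\frac{3}{2s-3}$. There is $c=c(q,s)>0$ with the following property. If $A\subseteq[N]$ is $K_{s,t}$-free and $|A|=\delta N^{1-1/s}$ with $\delta\ge N^{-c}$, then for all $w:A\to\C$ with $|w|\le1$,
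\[
\int_0^1\Bigl|\sum_{a\in A}w(a)e(a\theta)\Bigr|^q\,d\theta\ll_{q,s,t}\delta^{-s}\,\frac{|A|^q}{N}.
\]
\end{theorem}

For fixed $\delta$ this is the correct order, as one sees from $w=1$ and $\theta$ near $0$. The threshold for $q$ is $18/5$ when $s=4$, and it decreases to $3$ as $s\to\infty$.

We use only one consequence of $K_{s,t}$-freeness, which is that a dense $K_{s,t}$-free set has no popular differences. Write $r_A(h)=|A\cap(A-h)|$. Our results therefore hold for all large generalized Sidon sets, a class studied for example in~\cite{Xu}.

\begin{theorem}\label{thm:flat}
Let $0<\gamma<1/3$, and let $M$ be a nondegenerate invariant $m\times k$ integer matrix with $\lfloor k/2\rfloor(1-\gamma)>m$. For every $K\ge1$ there is $c>0$ such that the following holds for all large $N$. If $A\subseteq[N]$ satisfies
\[
|A|\ge N^{1-\gamma}\qquad\text{and}\qquad r_A(h)\le K|A|^2/N\quad\text{for all }h\ne0,
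\]
then $Mx=0$ has at least $c|A|^k/N^m$ solutions in distinct elements of $A$.
\end{theorem}

In Section~\ref{sec:examples} we show that the range $\gamma<1/3$ is sharp: at size $\asymp N^{2/3}$ the conclusion fails for $x_1+x_2+x_3=3x_4$. We also construct sets of density $|G|^{-\gamma}$ in finite abelian groups $G$, with $\gamma$ arbitrarily small, which have no popular differences and admit no restriction estimate below $L^3$.

Two cases of a single equation remain open: four variables when $s=3$, and three variables when $s\ge4$. Three variables do not suffice when $s=3$. Our examples indicate that the open cases require more than the absence of popular differences.

\medskip
\subsection*{Finite-field analogue}
The transference argument runs in any finite vector space. Over a fixed field it gives a polylogarithmic saving, as was obtained in \cite{JPX} for $k\ge5$.

\begin{theorem}\label{thm:ff}
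Let $\F$ be a finite field, let $4\le s\le t$ and $k\ge4$, and let $a_1,\dots,a_k\in\F^\times$ have sum zero. Suppose that $A\subseteq\F^d$ is $K_{s,t}$-free and has no solution to $a_1x_1+\dots+a_kx_k=0$ in distinct variables. Then, with $N=|\F|^d$,
\[
|A|\ll N^{1-1/s}(\log N)^{-c},
\]
where $c>0$ and the implied constant depend only on $\F,k,s,t$.
\end{theorem}

\medskip
\subsection*{Proof ideas}
We follow the transference scheme of Green~\cite{Green}, in the $L^2$ form of Helfgott and de Roton~\cite{HdR} that was used in \cite{Pre}. The main new step is the first.

\medskip
\noindent{\bf (1) Restriction.}
Suppose that $A$ has density $\alpha$ and has $R$ normalized Fourier coefficients of size at least $\ee$. Let $g$ be the average of the corresponding characters. We estimate a high moment $\|g\|_P$ in two ways. An argument of Shkredov~\cite{Shk} gives $\|g\|_P\ge\ee\alpha^{1/P}$. In the other direction, we test $r_A$ against a power of $g$. All Fourier coefficients involved are nonnegative, a kind of positivity that is also exploited in~\cite{KM}. The pointwise bound on $r_A$ then gives $\|g\|_P\ll1/(\ee^2R)$, up to a term coming from $r_A(0)$. For $P$ near $\log(1/\alpha)$ the two estimates would give $R\ll\ee^{-3}$. The term from $r_A(0)$ limits the size of $P$, but we can still beat $\ee^{-4}$ once $|A|\ge N^{2/3+\eta}$.

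\medskip
\noindent{\bf (2) Dense model.}
Smoothing by a Bohr set gives a function with bounded $L^2$ norm whose Fourier transform is uniformly close to that of $A$. By the restriction estimate, the two transforms are also close in $\ell^4$.

\medskip
\noindent{\bf (3) Counting.}
We split the variables into two halves and apply the Cauchy--Schwarz inequality. Each half becomes an average of a product of autocorrelations. One factor is small on average by step (2), and the others are bounded away from the origin. No spare variable is needed.

\medskip
\subsection*{Notation}
Throughout, $G$ is a finite abelian group of order $n$. Inner products and $L^p$ norms on $G$ and its powers are taken with respect to the uniform probability measure. We write
\[
\wh f(\chi)=\E_xf(x)\overline{\chi(x)},\qquad f*g(x)=\E_yf(y)g(x-y),\qquad f\circ f(h)=\E_xf(x+h)\overline{f(x)},
\]
so that $\wh{f\circ f}=|\wh f|^2$. If $A\subseteq G$ has density $\alpha=|A|/n$, we put $\mu_A=\alpha^{-1}\one_A$. For $K\ge1$, we call $A$ \emph{$K$-flat} if
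\[
\mu_A\circ\mu_A(h)\le K\quad\text{for all }h\ne0,
\]
that is, if $r_A(h)\le K|A|^2/n$ for all $h\neq0$. Note that $\mu_A\circ\mu_A(0)=\alpha^{-1}$. The notations $X\ll Y$ and $X=O(Y)$ mean that $|X|\le CY$ for a constant $C$, and $e(\theta)=e^{2\pi i\theta}$.

\section{$K_{s,t}$-free sets and popular differences}\label{sec:flat}

\begin{lemma}\label{lem:popular}
Let $A$ be a finite $K_{s,t}$-free subset of an abelian group, with $|A|\ge2s$ and $|A-A|\le L$. Then $r_A(h)\le t\,(2L/|A|)^{s-2}$ for every $h\ne0$.
\end{lemma}

\begin{proof}
We count the pairs $(a,X)$ in which $a,a+h\in A$ and $X$ is an $(s-2)$-element subset of $A\setminus\{a,a+h\}$. Such a pair is determined by $a$ and the set $Y=X-a\subseteq A-A$. The set $B=\{0,h\}\cup Y$ has $s$ elements and satisfies $a+B\subseteq A$. Hence each $Y$ occurs with at most $t-1$ values of $a$, and
\[
r_A(h)\binom{|A|-2}{s-2}\le(t-1)\frac{L^{s-2}}{(s-2)!}.
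\]
The binomial coefficient is at least $(|A|/2)^{s-2}/(s-2)!$.
\end{proof}

\begin{corollary}\label{cor:flat}
Let $A$ be a $K_{s,t}$-free set with $|A|=\delta N^{1-1/s}\ge2s$. Suppose either that $A$ lies in a group of order $n=N$, or that $A\subseteq[N]$ is regarded as a subset of $\Z/n\Z$ with $2N\le n\le C_0N$. Then $A$ is $K$-flat with $K=C\delta^{-s}$, where $C$ depends only on $s,t,C_0$.
\end{corollary}

\begin{proof}
In the second case, distinct elements of $A-A$ remain distinct modulo $n$. In both cases Lemma~\ref{lem:popular} applies with $L=2N$. For $h\ne0$ it gives
\[
r_A(h)\,n/|A|^2\ll N^{s-1}/|A|^s=\delta^{-s}.
\]
Summing over $h\ne0$ shows that $\delta^{-s}\gg1$, so we may take $K\ge1$.
\end{proof}

\section{A restriction theorem}\label{sec:restriction}

The following inequality is the heart of the paper.

\begin{lemma}\label{lem:key}
Let $A\subseteq G$ be $K$-flat with density $\alpha>0$, and let $f:G\to\C$ satisfy $|f|\le\mu_A$. Let $\ee>0$ and $\Lambda=\{\chi:|\wh f(\chi)|\ge\ee\}$. Then for every even integer $P\ge2$,
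\[
|\Lambda|\le K\ee^{-3}\alpha^{-1/P}+\frac{\ee^{-P-2}}{\alpha^2n}.
\]
\end{lemma}

\begin{proof}
We may assume that $R=|\Lambda|$ is positive. Write $P=2\ell$ and
\[
g=\frac1R\sum_{\chi\in\Lambda}\chi,\qquad \psi=\frac1R\sum_{\chi\in\Lambda}\frac{\wh f(\chi)}{|\wh f(\chi)|}\,\chi .
\]
We first bound $\|g\|_P$ from below. We have $\langle f,\psi\rangle\ge\ee$, and therefore $\E\,\mu_A|\psi|\ge\ee$. Since $\mu_A$ has mean $1$, Jensen's inequality gives
\[
\ee^P\le\E\,\mu_A|\psi|^P\le\alpha^{-1}\|\psi\|_P^P .
\]
Each Fourier coefficient of $\psi^\ell$ is at most the corresponding coefficient of $g^\ell$ in absolute value. By Parseval's identity $\|\psi\|_P\le\|g\|_P$, and so
\begin{equation}\label{eq:lower}
\|g\|_P\ge\ee\alpha^{1/P}.
\end{equation}

Next let $\Phi=g^{\ell}\,\overline{g}^{\,\ell-1}$. The functions $g$ and $\overline g$ have nonnegative Fourier coefficients, so the same is true of $\Phi$. Using $\wh g=\one_\Lambda/R$, we obtain
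\[
\langle f\circ f,\Phi\rangle=\sum_\chi|\wh f(\chi)|^2\,\wh\Phi(\chi)\ge\ee^2\sum_{\chi\in\Lambda}\wh\Phi(\chi)=\ee^2R\,\langle\Phi,g\rangle=\ee^2R\,\|g\|_P^P .
\]
On the other hand, $|f\circ f|\le\mu_A\circ\mu_A$ and $|\Phi|=|g|^{P-1}\le1$. Separating the point $0$ gives
\[
\langle f\circ f,\Phi\rangle\le K\,\E|g|^{P-1}+\frac1{\alpha n}\le K\|g\|_P^{P-1}+\frac1{\alpha n}.
\]
It follows that
\[
\ee^2R\le\frac{K}{\|g\|_P}+\frac{1}{\alpha n\,\|g\|_P^P},
\]
and \eqref{eq:lower} finishes the proof.
\end{proof}

We now choose $P$ to balance the two terms.

\begin{theorem}\label{thm:spectrum}
Let $0<\gamma<1/3$, and put $\beta=3\gamma/(2-3\gamma)\in(0,1)$. Let $A\subseteq G$ be $K$-flat with density $\alpha\ge n^{-\gamma}$, and let $|f|\le\mu_A$. Then for $0<\ee<1$,
\begin{equation}\label{eq:spectrum}
\#\{\chi:|\wh f(\chi)|\ge\ee\}\le2K\ee^{-3-\beta}.
\end{equation}
Consequently $\sum_\chi|\wh f(\chi)|^q\ll_{q,\gamma}K$ for every $q>3+\beta$.
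\end{theorem}

\begin{proof}
Put $u=1/\ee$, $D=\alpha^2n$ and $\rho=\gamma/(1-2\gamma)\in(0,1)$. Then $D\ge n^{1-2\gamma}\ge1$ and $\alpha^{-1}\le n^\gamma\le D^\rho$. The definition of $\beta$ is equivalent to $\beta=\rho(3-\beta)/2$.

Let $P$ be the largest even integer with $u^{P-1-\beta}\le D$. Then $P\ge0$, and by maximality
\[
\alpha^{-1}\le D^\rho\le u^{\rho(P+1-\beta)}.
\]
If $P=0$, then $\alpha^{-1}\le u$. By Parseval's identity, the left side of \eqref{eq:spectrum} is at most $u^2\|f\|_2^2\le u^2\alpha^{-1}\le u^3$. If $P\ge2$, then
\[
\alpha^{-1/P}\le u^{\rho(1+(1-\beta)/P)}\le u^{\rho(3-\beta)/2}=u^\beta
\qquad\text{and}\qquad
\frac{u^{P+2}}{D}\le u^{3+\beta},
\]
so \eqref{eq:spectrum} follows from Lemma~\ref{lem:key}. Finally $|\wh f|\le1$, and a dyadic decomposition gives
\[
\sum_\chi|\wh f(\chi)|^q\le\sum_{i\ge0}2^{-iq}\cdot2K\,2^{(i+1)(3+\beta)}\ll_{q,\gamma}K.\qedhere
\]
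\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:restriction}]
At $\gamma=1/s$ we have $\beta=3/(2s-3)$. Hence we can fix $\gamma\in(1/s,1/3)$ with $q>3+\beta$. Let $c=(\gamma-1/s)/2$. We may assume that $N$ is large, since otherwise the bound is trivial.

Regard $A$ as a subset of $\Z/n\Z$ with $n=2N$. It has density at least $n^{-\gamma}$, and it is $O(\delta^{-s})$-flat by Corollary~\ref{cor:flat}. For each real $\theta$, apply Theorem~\ref{thm:spectrum} to the function which equals $\alpha^{-1}w(a)e(a\theta)$ at $a\in A$ and vanishes elsewhere. This gives
\[
\sum_{j=0}^{n-1}\Bigl|\sum_{a\in A}w(a)e\bigl(a(\theta+j/n)\bigr)\Bigr|^q\ll\delta^{-s}|A|^q .
\]
Now integrate over $0\le\theta\le1/n$.
\end{proof}

\section{A dense model theorem}\label{sec:model}

The model is the one used in \cite{HdR,Pre}. What is new is part (iii), where the approximation holds in $\ell^4$ rather than in $\ell^\infty$.

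\begin{lemma}\label{lem:model}
Let $0<\gamma<1/3$ and $n\ge3$. Let $A\subseteq G$ be $K$-flat with density $\alpha\ge n^{-\gamma}$, where $K\le\frac14(\log n)^{1/2}$. Then there is $f:G\to[0,\infty)$ such that
\begin{enumerate}[label=(\roman*)]
\item $\E f=1$;
\item $\|f\|_2^2\le\min(2K,\alpha^{-1})$;
\item $\sum_\chi|\wh{\mu_A}(\chi)-\wh f(\chi)|^4\ll_\gamma K(\log n)^{-c}$, where $c=c(\gamma)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ee=(\log n)^{-1/10}$ and $\Lambda=\{\chi:|\wh{\mu_A}(\chi)|\ge\ee\}$. By \eqref{eq:spectrum} we have $|\Lambda|\le2K\ee^{-4}$. Consider the Bohr set
\[
B=\{x\in G:\ |\chi(x)-1|\le2\pi\ee\text{ for all }\chi\in\Lambda\}.
\]
The standard bound \cite[Lemma 4.20]{TV} gives
\[
|B|\ge\ee^{|\Lambda|}n\ge\exp(-2K\ee^{-5})\,n\ge n^{1/2}\ge\alpha^{-1}.
\]
Define $f=\mu_A*\mu_B$. Then (i) holds, and $\|f\|_2^2\le\|\mu_A\|_2^2=\alpha^{-1}$. The function $\mu_B\circ\mu_B$ is nonnegative, has mean $1$, and equals $n/|B|$ at $0$. Thus
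\[
\|f\|_2^2=\langle\mu_A\circ\mu_A,\mu_B\circ\mu_B\rangle\le K+\frac{1}{\alpha|B|}\le2K,
\]
which proves (ii).

We have $|\wh{\mu_A}-\wh f|=|\wh{\mu_A}|\,|1-\wh{\mu_B}|$. This is at most $2|\wh{\mu_A}|$ everywhere. It is also at most $2\pi\ee$ everywhere, as one sees by treating $\chi\in\Lambda$ and $\chi\notin\Lambda$ separately. Fix $q$ with $3+\beta<q<4$. By Theorem~\ref{thm:spectrum},
\[
\sum_\chi|\wh{\mu_A}(\chi)-\wh f(\chi)|^4\le(2\pi\ee)^{4-q}\,2^q\sum_\chi|\wh{\mu_A}(\chi)|^q\ll_\gamma K\ee^{4-q}.\qedhere
\]
\end{proof}

\section{Counting lemmas}\label{sec:counting}

In this section $G$ is a vector space over a finite field, and $M$ is a nondegenerate $m\times k$ matrix over that field. For $I\subseteq[k]$, let $M_I$ be the submatrix formed by the columns in $I$. Given $\phi_1,\dots,\phi_k:G\to\mathbb R$, define
\[
T(\phi_1,\dots,\phi_k)=n^m\,\E_{x\in G^k}\one_{Mx=0}\prod_{i=1}^k\phi_i(x_i),\qquad T(\phi)=T(\phi,\dots,\phi).
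\]
Let $T^*(\phi)$ be defined in the same way as $T(\phi)$, but counting only those $x$ with distinct coordinates. Thus $A$ contains exactly $T^*(\mu_A)|A|^k/n^m$ solutions in distinct variables.

For $I\subseteq[k]$ and $z\in G^m$, put
\[
F_I(z)=n^m\,\E_{x\in G^I}\one_{M_Ix=z}\prod_{i\in I}\phi_i(x_i).
\]
Suppose that $[k]$ is the disjoint union of $I$, $J$ and $W$, and that $w$ is a function on $G^W$. Then
\[
n^m\,\E_x\one_{Mx=0}\,w(x_W)\prod_{i\in I\cup J}\phi_i(x_i)=\E_{y\in G^W}w(y)\,\E_{z\in G^m}F_I(z)F_J(-z-M_Wy).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\Bigl|n^m\,\E_x\one_{Mx=0}\,w(x_W)\prod_{i\in I\cup J}\phi_i(x_i)\Bigr|\le\|w\|_1\|F_I\|_2\|F_J\|_2 .
\end{equation}

\begin{lemma}\label{lem:halves}
Let $A$ and $f$ be as in Lemma~\ref{lem:model}. Put $g=\mu_A-f$ and $\Delta=\bigl(\sum_\chi|\wh g(\chi)|^4\bigr)^{1/4}$, and let $I\subseteq[k]$.
\begin{enumerate}[label=(\alph*)]
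\item If $\phi_i\in\{\mu_A,f\}$ for all $i\in I$, then
\[
\|F_I\|_2^2\ll_k K^{|I|}+n^m|A|^{-|I|}.
\]
\item If $\phi_b=g$ for one index $b\in I$, and $\phi_i\in\{\mu_A,f\}$ for all other $i\in I$, then
\[
\|F_I\|_2^2\ll_k K^{|I|}\bigl(\Delta^2+|A|^{-1}\bigr)+n^m|A|^{-|I|}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\phi\in\{\mu_A,f\}$ we have $\phi\circ\phi(0)\le\alpha^{-1}$, and $0\le\phi\circ\phi(h)\le2K$ when $h\ne0$. For $\phi=f$ the latter follows from $f\circ f\le\|f\|_2^2$. We also have $g\circ g(0)\le2\alpha^{-1}$ and $\E|g\circ g|\le\|g\circ g\|_2=\Delta^2$.

Expanding the square gives
\begin{equation}\label{eq:expand}
\|F_I\|_2^2=n^m\,\E_{h\in G^I}\one_{M_Ih=0}\prod_{i\in I}\phi_i\circ\phi_i(h_i).
\end{equation}
The term $h=0$ contributes at most $2n^{m-|I|}\alpha^{-|I|}=2n^m|A|^{-|I|}$. If $|I|\le m$, then $M_I$ is injective and there are no other terms.

Suppose that $|I|>m$. Then \eqref{eq:expand} is an average over a uniformly random $h\in G^I$ with $M_Ih=0$. Since any $m$ columns of $M$ are independent, any $|I|-m$ coordinates of $h$ are independent and uniform, and they determine $h$. In particular, if $h\ne0$, then the set $Z=\{i\in I:h_i=0\}$ satisfies $|Z|\le|I|-m-1$. We fix $Z$ and bound the contribution of all $h\neq0$ with this zero set.

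The coordinates in $Z$ all vanish with probability $n^{-|Z|}$. In case (a), the contribution is therefore at most
\[
n^{-|Z|}\alpha^{-|Z|}(2K)^{|I|}=|A|^{-|Z|}(2K)^{|I|}\le(2K)^{|I|}.
\]
In case (b) with $b\in Z$, the same calculation gives at most $2|A|^{-1}(2K)^{|I|}$. In case (b) with $b\notin Z$, the coordinates indexed by $Z\cup\{b\}$ are independent and uniform. The contribution is then at most
\[
|A|^{-|Z|}(2K)^{|I|}\,\E|g\circ g|\le(2K)^{|I|}\Delta^2.
\]
Summing over the at most $2^k$ choices of $Z$ proves the lemma.
\end{proof}

We can now compare a flat set with a set of positive density.

\begin{proposition}[Transference]\label{prop:transfer}
Let $0<\gamma<1/3$ satisfy $\lfloor k/2\rfloor(1-\gamma)>m$, and let $n\ge3$. If $A\subseteq G$ is $K$-flat and $|A|\ge n^{1-\gamma}$, then there is $S\subseteq G$ with $|S|\ge n/(8K)$ such that
\[
T^*(\mu_A)\ge2^{-k}\,T(\one_S)-CK^k(\log n)^{-c}.
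\]
Here $C,c>0$ depend only on $\gamma,m,k$.
\end{proposition}

\begin{proof}
If $K>\frac14(\log n)^{1/2}$, the statement is trivial with $S=G$, provided that $c\le1/2$ and $C$ is large. Otherwise take $f$ from Lemma~\ref{lem:model}, and let $S=\{x:f(x)\ge1/2\}$. Then
\[
\tfrac12\le\E f\one_S\le(2K|S|/n)^{1/2},
\]
so $|S|\ge n/(8K)$. Clearly $T(f)\ge2^{-k}T(\one_S)$.

Put $j=\lfloor k/2\rfloor$ and $\eta=j(1-\gamma)-m>0$. Then $j\ge2$ and $n^m|A|^{-j}\le n^{-\eta}$. The difference $T(\mu_A)-T(f)$ telescopes into $k$ terms $T(\phi_1,\dots,\phi_k)$. In each of them one function $\phi_b$ equals $g=\mu_A-f$, and the others are $\mu_A$ or $f$. Choose disjoint sets $I$ and $J$ of size $j$ with $b\in I$, and let $w$ be the product of the remaining functions, so that $\|w\|_1=1$. By \eqref{eq:CS}, Lemma~\ref{lem:halves} and Lemma~\ref{lem:model}(iii),
\[
|T(\mu_A)-T(f)|\ll K^j\bigl(\Delta+|A|^{-1/2}+n^{-\eta/2}\bigr)\ll K^k(\log n)^{-c}.
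\]

It remains to discard the solutions with $x_a=x_b$ for some $a\ne b$. Take every $\phi_i$ to be $\mu_A$. Choose disjoint sets $I,J\subseteq[k]\setminus\{a,b\}$ with $|I|=j$ and $|J|=j-2$, and let $W$ be the complement of $I\cup J$. The function
\[
w=\one_{x_a=x_b}\prod_{i\in W}\mu_A(x_i)
\]
has $\|w\|_1=|A|^{-1}$. By \eqref{eq:CS} and Lemma~\ref{lem:halves}(a), the contribution of these solutions to $T(\mu_A)$ is
\[
\ll|A|^{-1}K^{j/2}\bigl(K^j+|A|^2n^{-\eta}\bigr)^{1/2}\ll K^j\bigl(|A|^{-1}+n^{-\eta/2}\bigr).
\]
Summing over $a$ and $b$ completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:four}, \ref{thm:systems} and \ref{thm:flat}}\label{sec:proofs}

We need two counting results for sets of positive density.

\begin{lemma}[Ko\'sciuszko {\cite[Theorem 3]{Kos}}]\label{lem:Kos}
Let $k\ge4$, and let $a_1,\dots,a_k$ be nonzero integers with sum zero. A set $S\subseteq[N]$ of size $\sigma N>0$ contains at least $\exp(-C\log^7(2/\sigma))N^{k-1}$ solutions to $a_1x_1+\dots+a_kx_k=0$, where $C$ depends only on the $a_i$.
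\end{lemma}

\begin{lemma}[Frankl--Graham--R\"odl \cite{FGR}]\label{lem:FGR}
Let $M$ be an invariant $m\times k$ integer matrix of rank $m$ such that $Mx=0$ has a solution in distinct integers. For every $\sigma>0$ there is $c(\sigma)>0$ such that, for large $N$, every $S\subseteq[N]$ with $|S|\ge\sigma N$ contains at least $c(\sigma)N^{k-m}$ solutions to $Mx=0$.
\end{lemma}

A nondegenerate matrix with $k\ge m+2$ has a solution in distinct integers. Indeed, any two coordinates of a rational solution can be prescribed freely, so the kernel lies in none of the hyperplanes $x_a=x_b$.

In the proofs below, $M$ is the given integer matrix, which has a single row in Theorem~\ref{thm:four}. Let $b\ge2$ be the largest $\ell^1$ norm of a row of $M$, and choose a prime $p$ with $bN<p\le2bN$. We work in $G=\Z/p\Z$. For large $N$, the matrix $M$ remains nondegenerate modulo $p$. A vector $x\in[N]^k$ satisfies $Mx=0$ modulo $p$ only if it does so in $\Z$. Conversely, if we identify $S\subseteq G$ with a subset of $[p]$, then every integer solution in $S$ is counted by $T(\one_S)$. Hence Lemmas~\ref{lem:Kos} and \ref{lem:FGR} give lower bounds for $T(\one_S)$.

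\begin{proof}[Proof of Theorem~\ref{thm:four}]
Write $|A|=\delta N^{1-1/s}$. We may assume that $N$ is large and that $\delta\ge N^{-1/20}$. Since $s\ge4$, we then have $|A|\ge N^{0.7}\ge p^{1-\gamma}$ with $\gamma=0.31$. Also $\lfloor k/2\rfloor(1-\gamma)>1$. By Corollary~\ref{cor:flat}, the set $A$ is $K$-flat in $G$ with $K=C\delta^{-s}$.

By hypothesis $T^*(\mu_A)=0$. Proposition~\ref{prop:transfer} and Lemma~\ref{lem:Kos} therefore give
\[
\exp\bigl(-C\log^7(16K)\bigr)\ll K^k(\log N)^{-c}.
\]
It follows that $\log(16K)\gg(\log\log N)^{1/7}$, which is the required bound on $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Choose $\gamma'\in(\gamma,1/3)$ with $\lfloor k/2\rfloor(1-\gamma')>m$. For large $N$ we have $|A|\ge p^{1-\gamma'}$, and $A$ is $2bK$-flat in $G$. Proposition~\ref{prop:transfer} and Lemma~\ref{lem:FGR} give
\[
T^*(\mu_A)\ge2^{-k}\,c\bigl(1/(16bK)\bigr)-o(1).
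\]
The number of solutions in distinct elements of $A$ is $T^*(\mu_A)|A|^k/p^m$, and $p\le2bN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:systems}]
Fix $\delta>0$, and suppose that $|A|\ge\delta N^{1-1/s}$ with $N$ large. By \eqref{eq:barrier} and $s\ge4$, there is $\gamma\in(1/s,1/3)$ with $\lfloor k/2\rfloor(1-\gamma)>m$. Then $|A|\ge N^{1-\gamma}$, and Lemma~\ref{lem:popular} gives $r_A(h)\ll_{s,t}\delta^{-s}|A|^2/N$ for $h\ne0$. Theorem~\ref{thm:flat} now provides a solution in distinct variables.
\end{proof}

\section{The finite field analogue}\label{sec:ff}

As in \cite{JPX}, the dense input is the polynomial removal lemma.

\begin{theorem}[Fox--Lov\'asz--Sauermann \cite{FLS}]\label{thm:FLS}
For every prime $p$ and every $k\ge3$ there is $C>0$ with the following property. Let $G$ be a vector space over $\F_p$ of order $n$, let $X_1,\dots,X_k\subseteq G$, and let $0<\ee<1$. Suppose that $x_1+\dots+x_k=0$ has fewer than $\ee^Cn^{k-1}$ solutions with $x_i\in X_i$. Then all these solutions can be destroyed by deleting fewer than $\ee n$ elements from each $X_i$.
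\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ff}]
Let $G=\F^d$, and let $S\subseteq G$ have density $\sigma>0$. The sets $X_i=a_iS$ contain the $\sigma N$ solutions $(a_1x,\dots,a_kx)$ with $x\in S$. Deleting one element from one $X_i$ destroys at most one of them. Theorem~\ref{thm:FLS} with $\ee=\sigma/k$ therefore gives $T(\one_S)\ge(\sigma/k)^C$.

Write $|A|=\delta N^{1-1/s}$. As before we may assume that $N$ is large and $\delta\ge N^{-1/20}$. By Corollary~\ref{cor:flat}, the set $A$ is $K$-flat with $K\ll\delta^{-s}$. Since $T^*(\mu_A)=0$, Proposition~\ref{prop:transfer} with $\gamma=0.31$ yields
\[
(8kK)^{-C}\ll K^k(\log N)^{-c}.
\]
Hence $K\gg(\log N)^{c'}$ for some $c'>0$, and the theorem follows.
\end{proof}

\section{Sharpness and limitations}\label{sec:examples}

We will move sets from $\F_p^3$ to the integers in the usual way. Fix an integer $b\ge4$, represent $\F_p$ by $\{0,\dots,p-1\}$, and send $(x,y,z)$ to $1+x+bpy+(bp)^2z\in[N]$, where $N=(bp)^3$. If the images of some points satisfy an invariant equation whose coefficients have $\ell^1$ norm at most $b$, then so do the points themselves. In particular, this map preserves $K_{s,t}$-freeness and does not increase the maximum of $r_A(h)$ over $h\ne0$.

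For example, let $p$ be odd and let $-c$ be a nonresidue modulo $p$. Brown's sphere $x^2+y^2+z^2=c$ has $p^2-p$ points, is $K_{3,3}$-free, and contains no three collinear points~\cite{Brown}. Its image shows that dense $K_{3,3}$-free sets can avoid any given invariant equation in three variables.

The next example shows that Theorem~\ref{thm:flat} does not extend to sets of size $\asymp N^{2/3}$.

\begin{proposition}\label{prop:cone}
Let $a_1,\dots,a_4$ be nonzero integers with sum zero whose product is not a perfect square. For infinitely many $N$ there is $A\subseteq[N]$ with $|A|\asymp N^{2/3}$ and $r_A(h)\ll|A|^2/N$ for all $h\ne0$, in which $a_1x_1+\dots+a_4x_4=0$ has only $O(N^{-1/3}|A|^4/N)$ solutions.
\end{proposition}

\begin{proof}
Let $p$ be one of the infinitely many odd primes modulo which $a_1a_2a_3a_4$ is a nonresidue. Identify $\F_p^3$ with the space of binary quadratic forms, and let $A$ be the set of squares of nonzero linear forms. Then $|A|=(p^2-1)/2$. A representation $h=\ell^2-\ell'^2$ of a nonzero form $h$ corresponds to a factorization $h=(\ell-\ell')(\ell+\ell')$. There are at most $2(p-1)$ of these, so $r_A(h)\le2p$.

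Suppose that $a_1\ell_1^2+a_2\ell_2^2=-(a_3\ell_3^2+a_4\ell_4^2)$. Taking determinants gives
\[
a_1a_2\det(\ell_1,\ell_2)^2=a_3a_4\det(\ell_3,\ell_4)^2,
\]
and so both sides vanish. Thus $\ell_1$ is proportional to $\ell_2$, and $\ell_3$ to $\ell_4$. There are at most $(p+1)p^3$ solutions in which all four forms are proportional. In any other solution both sides of the equation are zero, which leaves at most $|A|^2$ possibilities. So there are $O(p^4)$ solutions in all, while $|A|^4/p^3\asymp p^5$. Now embed $A$ in $[N]$ with $b=\max(4,\sum_i|a_i|)$.
\end{proof}

This cone contains large subsets of lines, so it is not $K_{3,t}$-free. It does not decide Theorem~\ref{thm:four} for $s=3$.

Finally, we show that flatness gives no counting lemma in three variables, however small $\gamma$ is, and that the constant $3$ in Theorem~\ref{thm:spectrum} is best possible. We use the spaces of alternating forms of Delsarte and Goethals~\cite{DG}.

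\begin{proposition}\label{prop:three}
Fix a prime $p$ and an integer $\ell\ge3$. There are arbitrarily large vector spaces $G$ over $\F_p$ containing $p^{2\ell+1}$-flat sets $A_1,A_2,A_3$ of a common density $\alpha$, with $\alpha\ge|G|^{-1/\ell}$ and $\alpha\to0$, such that
\begin{enumerate}[label=(\roman*)]
\item $|\wh{\mu_{A_i}}(\chi)|\le p^2\alpha$ for all $i$ and all nontrivial $\chi$;
\item $A_1+A_2$ is disjoint from $A_3$.
\end{enumerate}
In particular, $\max_i\sum_\chi|\wh{\mu_{A_i}}(\chi)|^q\to\infty$ for every $0<q<3$.
\end{proposition}

\begin{proof}
Let $F=\F_{p^d}$ with $d$ large. For $h\in F^\ell$, define an alternating form on the $\F_p$-vector space $F$ by
\[
\omega_h(x,y)=\operatorname{Tr}\sum_{i=1}^\ell h_i\bigl(x^{p^i}y-xy^{p^i}\bigr).
\]
We have $\omega_h(x,\cdot)=0$ if and only if $\sum_i\bigl((h_ix^{p^i})^{p^\ell}-(h_ix)^{p^{\ell-i}}\bigr)=0$. For $h\ne0$ this holds for at most $p^{2\ell}$ values of $x$.

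Let $\pi:\bigwedge^2F\to(F^\ell)^*$ be the linear map which sends $x\wedge y$ to $h\mapsto\omega_h(x,y)$. We claim that $\pi$ is injective on decomposable elements. A nonzero difference of two such elements has the form $\sum_{j\le r}x_j\wedge y_j$, where $r\le2$ and the $2r$ vectors are independent. If it lay in the kernel, we would have $\sum_j(x_j^{p^i}y_j-x_jy_j^{p^i})=0$ for $0\le i\le3$. This is impossible, because the Moore matrix of independent elements is nonsingular.

For $x\ne0$, put $U_x=\pi(x\wedge F)$. By the claim, $\dim U_x=d-1$, and $\dim(U_x\cap U_{x'})=1$ whenever $x$ and $x'$ are independent. If $\lambda$ is a linear functional on $F$ with $\lambda(x)=0$, then $\{h:\omega_h(x,\cdot)=\lambda\}$ is a coset of $U_x^\perp$. It has density $\alpha=p^{1-d}$ in $F^\ell$.

Write $F=\F_pe_1\oplus\F_pe_2\oplus V$, let $\lambda_1,\lambda_2$ be the coordinate functionals of $e_1,e_2$, and put $e_3=e_1+e_2$. In $G=V\times F^\ell$, define
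\begin{align*}
A_i&=\{(v,h):\omega_h(e_i+v,\cdot)=0\}\qquad(i=1,2),\\
A_3&=\{(v,h):\omega_h(e_3+v,\cdot)=\lambda_2-\lambda_1\}.
\end{align*}
Each set has density $\alpha\ge|G|^{-1/\ell}$. Distinct elements of $e_i+V$ are independent.

To check flatness, consider a nonzero difference $(w,h)$. If $w\ne0$, then above each $v$ we intersect a coset of $U_x^\perp$ with a coset of $U_{x'}^\perp$, where $x$ and $x'$ are independent. Hence $r_{A_i}(w,h)\le p^{3-2d}|G|=p\alpha^2|G|$. If $w=0$, only those $v$ with $\omega_h(e_i+v,\cdot)=0$ contribute. Hence $r_{A_i}(0,h)\le p^{2\ell}\alpha|F|^\ell=p^{2\ell+1}\alpha^2|G|$.

For (i), let the restriction of $\chi$ to $F^\ell$ correspond to $\tau\in(F^\ell)^*$. If $\tau=0$ the coefficient vanishes, since all fibres of $A_i$ over $V$ have the same size. If $\tau\ne0$, only those $v$ with $\tau\in U_{e_i+v}$ contribute. By the claim, the corresponding points $e_i+v$ lie in a single two-dimensional subspace, so there are at most $p$ of them. The coefficient is therefore at most $p/|V|=p^2\alpha$.

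For (ii), suppose that $(v,h)\in A_1$ and $(v',h')\in A_2$, and put $x=e_1+v$ and $y=e_2+v'$. Then
\[
\omega_{h+h'}(x+y,y)=\omega_h(x,y)+\omega_{h'}(x,y)=0,
\]
whereas $(\lambda_2-\lambda_1)(y)=1$. Thus $(v+v',h+h')\notin A_3$.

By (ii) we have $\langle\mu_{A_1}*\mu_{A_2},\mu_{A_3}\rangle=0$. The trivial character contributes $1$ to this inner product, so H\"older's inequality gives $\sum_{\chi\ne1}|\wh{\mu_{A_i}}(\chi)|^3\ge1$ for some $i$. By (i), it follows that $\sum_\chi|\wh{\mu_{A_i}}(\chi)|^q\ge(p^2\alpha)^{q-3}$, which tends to infinity.
\end{proof}

\end{document}
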